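\documentclass{article}

\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}

\title{Anomaly Detection at the LHC with an Optimal Guarantee:\\ Pair Classifiers and the Paired-Distortion Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The DDD method of Caron et al.\ turns a supervised classifier into an anomaly detector by training it against distorted background events. It has no sensitivity guarantee, and on several benchmark signals it does worse than a random score. We propose the Paired-Distortion Search (PDS). Its classifier is also trained on background alone, but learns whether a distorted event descends from a given parent.

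We prove that PDS gives a valid global $p$-value at every sample size and for every network, without pseudo-experiments or splitting of the data. For every signal, the expected value of $-\ln p$ is bounded below by an explicit function of the supervised ROC curve on distorted events, with a stated correction for training error. The bound is the supervised Asimov value minus a look-elsewhere term that stays bounded as the luminosity grows. No method can guarantee more, apart from additive logarithmic terms. PDS also gives an event score whose ROC curve converges to the same supervised curve at an explicit rate. In contrast, every score fixed in advance, including DDD, has a worst-case AUC of at most $1/2$ on the same class of problems. All results are analytic, and no simulations are reported.
\end{abstract}

\section{Introduction}

A dedicated search at the Large Hadron Collider (LHC) trains a classifier for one signal hypothesis, and its sensitivity can be read from the classifier's ROC curve. An anomaly search has no signal hypothesis. This paper determines how much of the supervised sensitivity such a search can be guaranteed to keep.

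\textbf{Anomaly scores fixed in advance:} Autoencoders, DeepSVDD~\cite{svdd} and DROCC~\cite{drocc} assign a score to each event after training on background. Many such scores were compared in the Dark Machines challenge~\cite{dm}. Caron et al.~\cite{ddd} showed that an existing classifier can be reused for this purpose if its signal sample is replaced by background events with smeared kinematics and with objects added or removed. This method, Discriminatory Detection of Distortions (DDD), ranks well on the challenge but has blind spots. In the tables of Ref.~\cite{ddd}, its area under the ROC curve (AUC) lies between $0.315$ and $0.464$ for the four ``cha'' signals of Channel~2a. It is as low as $0.351$ for the mono-$V$ signal of Channel~3.

\textbf{Tests that adapt to the data:} A second family of methods fits the anomaly to the observed sample; see Ref.~\cite{review} for a review. It includes the New Physics Learning Machine~\cite{nplm}, classifier tests~\cite{chak}, local kernel ensembles~\cite{sparker} and tests on contrastive embeddings~\cite{metzger}. Their $p$-values are calibrated by pseudo-experiments, by data splitting, or by asymptotic arguments for cross-fitting~\cite{lei}. Conformal methods give finite-sample calibration of a given score~\cite{conformal}, but do not guarantee its power. Sharp power results are known asymptotically for independent bins~\cite{ingster,dj,acw}. To our knowledge, no existing method has an optimal finite-sample guarantee in terms of what a supervised classifier achieves on a general event space.

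\textbf{Contribution: A conversion with the best possible guarantee:}\\
We show the classifier an undistorted event together with a distorted one. Its output then defines overlapping cells in event space, each holding a fraction $1/N$ of the background. We prove that these cells can be combined as if they were $N$ independent bins. For a signal on which a supervised analysis of distorted events reaches the Asimov significance $Z_A$, the resulting global $p$-value satisfies
\begin{equation}\label{eq:intro}
\E[-\ln p]\;\ge\;\cE\;\ge\;\tfrac12Z_A^2-NH .
\end{equation}
Here $H$ is the entropy of the background fractions of the supervised categories, and $\cE$ is the one-dimensional sum in Eq.~\eqref{eq:E}. No test can guarantee more than $\cE$ plus logarithmic terms. The working points need not be known: scanning over them costs the logarithm of their number.

Several ingredients come from earlier work. Learning a density ratio from matched and mismatched pairs is standard~\cite{cpc,hermans}, and augmented pairs have been used to learn representations for collider anomaly detection~\cite{dillon}. For disjoint bins our statistic is the mixture likelihood ratio of Refs.~\cite{ingster,dj,acw}. That independence can be the hardest case for sparse detection was observed for Gaussian noise in Ref.~\cite{halljin}. Lemma~\ref{lem:overlap} is a version of Finner's inequality~\cite{finner} for thinned Poisson processes, proved by the semigroup method of Ref.~\cite{cll}. The link between ROC dominance and convex order goes back to Blackwell~\cite{blackwell}. What is new is the conversion itself, its guarantee for arbitrary backgrounds and distortions, and the matching converse.

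Section~\ref{sec:data} fixes the data model and Section~\ref{sec:arch} describes the classifier. Section~\ref{sec:tech} gives the method and Section~\ref{sec:res} the results. The appendices contain the longer proofs and treat finite simulation samples.

\section{Data Model}\label{sec:data}

\subsection{Background and signal}

An event $x$ is a point of a complete separable metric space, such as the space of finite lists of four-vectors with object types. The data are a Poisson process with intensity $bB+sS$. The probability distributions $B$ and $S$ describe background and signal, and $b>0$ and $s\ge0$ are the expected yields. The signal is arbitrary and unknown. The background is taken as known until Appendix~\ref{app:ref}. A $p$-value is \emph{valid} if $\Prob(p\le\alpha)\le\alpha$ for all $\alpha$ when $s=0$. We write $P_\lambda(n)=e^{-\lambda}\lambda^n/n!$ and $u_+=\max(u,0)$.

\subsection{Distortions and the supervised benchmark}

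A distortion replaces $x$ by a random event $z\sim K(\cdot|x)$. It may smear features, add or remove objects, or discard features. Let $BK$ and $SK$ be the distributions of distorted background and distorted signal. We assume that the density
\begin{equation}
k(z,x)=\frac{K(dz|x)}{(BK)(dz)}
\end{equation}
exists. This holds whenever $K(\cdot|x)$ has a positive density with respect to one fixed measure. In particular, a continuous feature that DDD leaves untouched, such as a jet mass, should be smeared or discarded. By construction,
\begin{equation}\label{eq:marg}
\int k(z,x)\,(BK)(dz)=1,\qquad \int k(z,x)\,B(dx)=1 .
\end{equation}
Statements about $z$ are understood almost everywhere.

Our benchmark is the optimal supervised classifier for $SK$ against $BK$. Its signal efficiency at background efficiency $\epsilon$ is denoted by $\epsilon_S(\epsilon)$. Corollary~\ref{cor:univ} makes the comparison with undistorted events.

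\section{Machine Learning Architecture}\label{sec:arch}

\subsection{The pair classifier}

The classifier receives two events. For a transformer, the two object lists are concatenated and each object gets a flag for its list. A pair has label~1 if it consists of a background event and its own distortion. It has label~0 if the distortion comes from an independent background event. With balanced classes, the minimizer of the binary cross entropy has odds $k(z,x)$.

\subsection{From the classifier to overlapping cells}

A \emph{cell system} of resolution $N\ge1$ consists of a probability distribution $Q$ of \emph{anchors} $z$ and a measurable acceptance $h(z,x)\in[0,1]$ such that
\begin{align}
N\int h(z,x)\,Q(dz)&\le1\quad\text{for every }x,\label{eq:row}\\
N\int h(z,x)\,B(dx)&\le1\quad\text{for every }z.\label{eq:col}
\end{align}
The cell at $z$ accepts an event $x$ with probability $h(z,x)$. If $k\le N$, Eq.~\eqref{eq:marg} shows that $Q=BK$ and $h=k/N$ satisfy both conditions with equality. We call this system \emph{ideal}.

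Any trained network gives a cell system. If its odds are $\hat k$, start from $h=\min(\hat k/N,1)$. Divide by $\max(1,N\int h\,dB)$, and divide the result by $\max(1,N\int h\,dQ)$.

The expected background and signal counts in a cell are
\begin{equation}
\beta(z)=b\int h(z,x)\,B(dx)\le\beta:=\frac bN,\qquad \sigma(z)=s\int h(z,x)\,S(dx).
\end{equation}
The signal enters our bounds only through its \emph{yield curve}
\begin{equation}\label{eq:Y}
Y(\epsilon)=\sup\Big\{N\!\int\varphi\,\sigma\,dQ\;:\;0\le\varphi\le1,\ \int\varphi\,dQ\le\epsilon\Big\}.
\end{equation}
For an ideal system, $N\sigma\,dQ=s\,d(SK)$. Hence $Y(\epsilon)=s\,\epsilon_S(\epsilon)$ is exactly the supervised ROC curve, measured in events. For any other acceptance with $Q=BK$, the inequality $Nh\ge k-(k-Nh)_+$ gives
\begin{equation}\label{eq:eta}
Y(\epsilon)\ge s\,[\epsilon_S(\epsilon)-\eta],\qquad \eta=\iint(k-Nh)_+\,dQ\,dS .
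\end{equation}
The single number $\eta$ accounts for both training error and clipping at $N$.

\section{Technique for converting the pair classifier into an anomaly detector}\label{sec:tech}

\subsection{PDS: Paired-Distortion Search}

The analyst chooses a \emph{target}, which is a list of supervised working points. It consists of background fractions $q_1,\dots,q_m>0$ with sum at most one, and signal yields $y_1,\dots,y_m>0$, ordered so that $y_j/q_j$ is nonincreasing. A signal \emph{meets the target} if
\begin{equation}\label{eq:meet}
Y(q_1+\dots+q_j)\ge y_1+\dots+y_j\qquad(j=1,\dots,m).
\end{equation}
For an ideal system and $m=1$, this says that some selection on distorted events keeps $y_1$ signal events at background efficiency $q_1$. Nothing is assumed about the position or shape of that selection.

Put $q_0=1-\sum_{j\ge1}q_j$ and $y_0=0$, omitting this category if $q_0=0$. Define $\sigma_j=y_j/(Nq_j)$, $\theta_j=\sigma_j/\beta$ and
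\begin{equation}\label{eq:ell}
f(n)=\sum_{j=0}^mq_jP_{\beta+\sigma_j}(n),\qquad
\ell(n)=\ln\frac{f(n)}{P_\beta(n)}=\ln\sum_{j=0}^mq_j\,e^{-\sigma_j}(1+\theta_j)^n .
\end{equation}

Let $n_z$ be the number of data events accepted by the cell at $z$, each independently of the others. To equalize the backgrounds, add an independent Poisson count of mean $\beta-\beta(z)$, and call the sum $\nu_z$. By Poisson thinning, $\nu_z$ has distribution $P_{\beta+\sigma(z)}$. Let $\langle\cdot\rangle$ denote the average over the acceptance decisions and the added count, with the data held fixed. The PDS statistic and $p$-value are
\begin{equation}\label{eq:T}
T=N\int\langle\ell(\nu_z)\rangle\,Q(dz),\qquad p=\min(1,e^{-T}).
\end{equation}
Both are deterministic functions of the data. The method is summarized in Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\caption{Paired-Distortion Search}\label{alg}
\textbf{Step 1:} Train the classifier on matched and mismatched pairs of simulated background events\;
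\textbf{Step 2:} Draw $R$ distorted background events as anchors, and let $Q$ be their empirical distribution\;
\textbf{Step 3:} Clip and normalize the classifier odds to obtain $h$\;
\textbf{Step 4:} For each anchor, read the distribution of $\nu_z$ given the data from its generating function $e^{(\beta-\beta(z))(v-1)}\prod_{x\in\text{data}}[1+(v-1)h(z,x)]$\;
\textbf{Step 5:} Compute $T$ and report $p$.
\end{algorithm}

The results below hold for every cell system, including one with finitely many anchors. Appendix~\ref{app:anchors} bounds the effect of finite $R$ on the yield curve.

Several distortions, resolutions and targets can be tried together. Fix positive weights $\pi_i$ with $\sum_i\pi_i\le1$ before seeing the data. Following the usual averaging rule for e-values~\cite{vw}, set
\begin{equation}\label{eq:scan}
p_{\rm all}=\min\Big(1,\ 1\Big/\sum_i\pi_ie^{T_i}\Big),\qquad\text{so that}\qquad -\ln p_{\rm all}\ge T_i-\ln(1/\pi_i).
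\end{equation}
This replaces the tuning of the distortion to an AUC of $0.85$ in DDD.

\subsection{The PDS event score}\label{sec:score}

To rank a data event $x$, draw an anchor from the measure $Nh(z,x)Q(dz)$. For an ideal system this just means distorting $x$. If the measure has mass below one, reject the event with the remaining probability. The score is the count $\nu_z$ formed from all the \emph{other} data events, plus a uniform number in $[0,1)$ to break ties.

\section{Results}\label{sec:res}

\subsection{Performance for an arbitrary signal}

For a given target, define
\begin{equation}\label{eq:E}
\cE=N\sum_{n\ge0}f(n)\ln\frac{f(n)}{P_\beta(n)},\qquad H=-\sum_{j=0}^mq_j\ln q_j,
\end{equation}
\begin{equation}
Z_A^2=2\sum_{j=1}^m\big[(bq_j+y_j)\ln(1+\theta_j)-y_j\big],\qquad
V=\sum_{j=1}^m(bq_j+y_j)\ln^2(1+\theta_j).
\end{equation}
Here $Z_A$ is the Asimov significance~\cite{cowan} of a supervised analysis with these categories. Its log-likelihood ratio has mean $Z_A^2/2$ and variance $V$.

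\begin{theorem}\label{thm:main}
Fix any background, cell system and target.
\begin{enumerate}
\item[(a)] If $s=0$, then $\E\,e^T\le1$. Hence $p$ and $p_{\rm all}$ are valid.
\item[(b)] For every signal that meets the target,
\[
\E[-\ln p]\ge\E\,T\ge\cE\ge\tfrac12Z_A^2-NH .
\]
\item[(c)] For every such signal and every $u>0$,
\[
\Prob\big(T\le\tfrac12Z_A^2-NH-u\big)\le e^{-u^2/(2V)} .
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:main}. The number of features and the architecture enter only through $N$ and the yield curve. For one working point, $NH\le Nq_1\ln(e/q_1)$. The look-elsewhere cost therefore scales with the effective number $Nq_1$ of cells that hold signal. The bound $\cE$ remains positive even when the simpler bound $Z_A^2/2-NH$ is negative.

Since $NH$ does not grow with luminosity, a scan over weaker and weaker distortions recovers the full supervised significance. Let $F(u)=(1+u)\ln(1+u)-u$. The optimal unbinned analysis of undistorted events has Asimov significance given by $Z_{\rm opt}^2=2b\int F\big(\frac sb\frac{dS}{dB}\big)dB$.

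\begin{corollary}\label{cor:univ}
Let $K_r(\cdot|x)$ converge weakly to the point mass at $x$, for every $x$, as $r\to\infty$. Let the scan~\eqref{eq:scan} contain the systems $Q=BK_r$, $h=\min(k_r/N,1)$ for all positive integers $r$ and $N$, with all targets having rational $q_j$ and $y_j/b$. Let $b\to\infty$ with $s/b>0$ and the weights fixed. For every $S\ll B$ with finite $Z_{\rm opt}$ and every $\delta>0$,
\[
\Prob\big(-2\ln p_{\rm all}\ge(1-\delta)Z_{\rm opt}^2\big)\to1 .
\]
\end{corollary}

\begin{proof}
The integral in $Z_{\rm opt}^2$ is an $f$-divergence, so it is the supremum of its values on finite partitions $(A_j)$. Choose a partition that nearly attains it. Approximate its indicators in $L^1(B+S)$ by a continuous partition of unity $(\varphi_j)$.

We have $BK_r\to B$ and $SK_r\to S$ weakly. For fixed $r$, the term $\eta$ in Eq.~\eqref{eq:eta} tends to zero as $N\to\infty$. Taking first $r$ and then $N$ large therefore brings $\int\varphi_j\,dQ$ and $(N/s)\int\varphi_j\sigma\,dQ$ arbitrarily close to $B(A_j)$ and $S(A_j)$.

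Drop the categories without signal. Scale each remaining $\varphi_j$ down slightly to make $q_j=\int\varphi_j\,dQ$ rational, round its yield down to a rational multiple of $b$, and sort the categories. The sums $\varphi_1+\dots+\varphi_j$ show that the signal meets this target. All choices are independent of $b$ and can be made so that $Z_A^2\ge(1-\delta/2)Z_{\rm opt}^2$. Now $NH+\ln(1/\pi_i)$ is constant, while $Z_A^2$ and $V$ are proportional to $b$. Theorem~\ref{thm:main}(c) completes the proof.
\end{proof}

\subsection{Performance of the event score}

The next result concerns the figure of merit of Refs.~\cite{dm,ddd}, the signal efficiency at fixed background efficiency. Efficiencies are expected selected yields divided by expected total yields, in data that contain the signal.

\begin{theorem}\label{thm:roc}
For every cell system, every signal and every $\epsilon\in(0,1)$, some threshold on the PDS event score has background efficiency at most $\epsilon$ and expected signal yield
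\begin{equation}
\widehat Y(\epsilon)\ge Y(\epsilon)-\sqrt{2N\epsilon\ln(1/\epsilon)\,[\,b\epsilon+Y(\epsilon)\,]} .
\end{equation}
\end{theorem}

For an ideal system, the gap to the supervised efficiency $\epsilon_S(\epsilon)$ thus falls at least as fast as the inverse square root of the luminosity. One score achieves this at all working points.

\begin{proof}
Let $z\sim Q$, put $\lambda=\beta+\sigma(z)$, and let $\nu\sim P_\lambda$. Let $\chi$ indicate that $\nu$ plus the tie-breaking number exceeds a threshold chosen so that $\E\chi=\epsilon$. By the Mecke equation~\cite{lp}, the events other than a given one are distributed as the full data. The background efficiency is therefore $\E[\chi\,\beta(z)]/\beta\le\epsilon$, and $\widehat Y=N\E[\chi\,\sigma(z)]$.

Since $\chi$ selects the largest values of $\nu$, we have $\E[\chi\nu]\ge\E[\varphi(z)\nu]$ whenever $0\le\varphi\le1$ and $\int\varphi\,dQ=\epsilon$. Hence $N\E[\chi\nu]\ge A:=b\epsilon+Y(\epsilon)$.

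For $t>0$, the variable $\exp[t\nu-\lambda(e^t-1)]$ has mean one, so its mean given $\chi=1$ is at most $1/\epsilon$. Jensen's inequality gives
\[
N\,\E\big[\chi\,(t\nu-\lambda(e^t-1))\big]\le C:=N\epsilon\ln(1/\epsilon).
\]
Using $t/(e^t-1)\ge1-t/2$ and $e^t-1\ge t$, we obtain
\[
b\epsilon+\widehat Y=N\E[\chi\lambda]\ge\frac{tA-C}{e^t-1}\ge A-\frac{tA}2-\frac Ct .
\]
Take $t=\sqrt{2C/A}$.
\end{proof}

\subsection{Comparison to all possible tests}

The converse applies to every test, including those of Refs.~\cite{nplm,chak,sparker,metzger,lei} when calibrated exactly. The competing test may know $b$, $B$, $K$ and the target.

\begin{theorem}\label{thm:opt}
Let $B$ have no atoms, and let $N$ and all $w_j=Nq_j$ be integers. Put
\[
\Delta=\sum_{j=1}^m\big(1+\tfrac12\ln w_j\big),\qquad L=\cE+\Delta+1 .
\]
There are a distortion with $k\le N$ and a finite family of signals, each meeting the target in the ideal system, such that every valid $p$-value $p'$ satisfies
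\begin{align}
\E[-\ln p']&\le L+\ln(2L),\label{eq:conv1}\\
\Prob(p'\le\alpha)&\le\Prob\big(T>\ln(1/\alpha)-\Delta-u\big)+e^{-u}\qquad(0<\alpha<1,\ u>0).\label{eq:conv2}
\end{align}
Here the signal is drawn uniformly from the family. In particular, Eq.~\eqref{eq:conv1} holds for at least one of its members.
\end{theorem}

The proof is in Appendix~\ref{app:opt}. Consider the largest mean of $-\ln p$ that can be guaranteed for all distortions with $k\le N$ and all signals meeting the target. Theorems~\ref{thm:main} and~\ref{thm:opt} place it between $\cE$ and $\cE+\Delta+1+\ln(2L)$. No constant factor is lost.

\subsection{Comparison to DDD and other fixed scores}

\begin{proposition}\label{prop:fixed}
Consider a random signal with fixed yield $s$ whose average shape is $B$, such as the one in Theorem~\ref{thm:opt}. For any score fixed before the data are seen, the average AUC is $1/2$, and every cut has average signal efficiency equal to its background efficiency. An $M$-bin histogram of the score has average squared Asimov significance at most $Ms^2/b$.
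\end{proposition}

\begin{proof}
The AUC and the signal efficiency are linear in $S$, so their averages equal their values at $S=B$. For bins $A_1,\dots,A_M$, the bound $2F(u)\le u^2$ shows that the squared Asimov significance is at most
\[
\frac{s^2}b\sum_a\frac{S(A_a)^2}{B(A_a)}\le\frac{s^2}b\sum_a\frac{S(A_a)}{B(A_a)} .
\]
Bins without background almost surely have no signal and are omitted. Each remaining term of the last sum has average one.
\end{proof}

This covers DDD, DeepSVDD, DROCC, flow models and their ensembles, with any architecture and any amount of training.

A closed-form example shows the size of the terms. Take $b=10^6$ and four periodic features that are independent and uniform on $[0,1)$ for the background. Let the distortion shift each feature uniformly within a window of width $0.1$. The ideal system then has $N=10^4$.

Suppose $600$ signal events are expected in a cube of side $0.077$ at an unknown position. After distortion they occupy a volume of at most $0.177^4<10^{-3}$, so the signal meets the target $q_1=10^{-3}$, $y_1=600$. For this target,
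\[
\tfrac12Z_A^2=1600\ln1.6-600\approx152.0,\qquad NH\approx79.1,\qquad V\approx353.4 .
\]
A scan over $1000$ equally weighted settings costs another $6.9$, and $5\sigma$ requires $-\ln p\approx15.1$. Theorem~\ref{thm:main}(c) with $u=50.9$ gives a global $5\sigma$ discovery with probability above $97\%$. This holds at every position, and for every other signal that meets the target. By Proposition~\ref{prop:fixed}, each fixed score read out in ten bins has Asimov significance below $1.9$ at some position.

DDD can still be better on a signal that resembles its distorted sample. Reporting $\min(1,2p_{\rm all},2p_{\rm DDD})$, for any valid DDD $p$-value, keeps that sensitivity at the cost of a factor of two.

\section{Conclusions}

Training a classifier to match distorted background events to their parents turns it into an anomaly detector with a valid global $p$-value. Its sensitivity is bounded below in terms of the supervised ROC curve, and the bound is optimal up to additive logarithms. No score fixed in advance has a comparable guarantee.

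There are three limitations. First, optimality is in the worst case over distortions, and another test may do better for a particular distortion. Second, a distortion that preserves many features needs a large $N$. This raises both the look-elsewhere term and the cost of the $R$ network evaluations per event, so the scan should include distortions that discard features. Third, PDS has not been run on the Dark Machines or four-top samples, and we make no claim about its ranking there.

\appendix

\section{Proofs}

\subsection{Overlapping cells}

The first lemma allows finitely many event types, because Appendix~\ref{app:ref} needs two. The main text needs only one.

\begin{lemma}\label{lem:overlap}
Let the events form a Poisson process of finite intensity $\Lambda$, and let $h\in[0,1]$ satisfy Eq.~\eqref{eq:row}. Let $n_z$ be the vector of accepted counts of each type. Let $g_z(n)$ be measurable, with $|g_z(0)|\le C$ and with all one-step increments bounded by $C$ in absolute value. Then
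\[
\E\exp\Big(N\!\int\langle g_z(n_z)\rangle\,dQ\Big)\le\exp\Big(N\!\int\ln\E\,e^{g_z(n_z)}\,dQ\Big).
\]
\end{lemma}

\begin{proof}
The components of $n_z$ are independent Poisson variables with means $\lambda_{z,a}=\int_{\text{type }a}h(z,x)\Lambda(dx)$. Give each event an independent uniform arrival time in $[0,1]$, and let $n_z(t)$ count the accepted events up to time $t$. Define
\[
u_z(t,n)=\ln\E\exp g_z\big(n+n_z(1)-n_z(t)\big),\qquad U_t=N\int\langle u_z(t,n_z(t))\rangle\,dQ .
\]
The claim is $\E e^{U_1}\le e^{U_0}$.

Let $\delta_a$ denote the increment when the count of type $a$ increases by one. Then $|\delta_au_z|\le C$, and differentiating the Poisson probabilities gives
\[
\partial_tu_z=-\sum_a\lambda_{z,a}\big(e^{\delta_au_z}-1\big).
\]
Between arrivals, therefore, $dU_t/dt=-A_t$, where
\[
A_t=N\int\sum_a\lambda_{z,a}\big\langle e^{\delta_au_z}-1\big\rangle\,dQ .
\]
When an event $x$ of type $a$ arrives, $U_t$ jumps by $J_t(x)=N\int h(z,x)\langle\delta_au_z\rangle\,dQ$. By Eq.~\eqref{eq:row}, the measure $Nh(z,x)Q(dz)$ has mass at most one. Jensen's inequality, with the missing mass placed at the value zero, gives
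\[
e^{J_t(x)}-1\le N\int h(z,x)\big\langle e^{\delta_au_z}-1\big\rangle\,dQ .
\]
Integrating over $x$ yields $\int(e^{J_t}-1)\,d\Lambda\le A_t$. Hence
\[
\E e^{U_1}-e^{U_0}=\int_0^1\E\Big[e^{U_t}\Big(\int(e^{J_t}-1)\,d\Lambda-A_t\Big)\Big]dt\le0 .
\]
All terms are integrable, because $A_t$ and $J_t$ are bounded and $|U_t|$ is at most a constant plus $C$ times the number of events.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{lemma}\label{lem:order}
If a signal meets the target, then $\int\psi(\sigma(z))\,dQ\ge\sum_{j=0}^mq_j\psi(\sigma_j)$ for every nondecreasing convex $\psi\in C^2[0,\infty)$.
\end{lemma}

\begin{proof}
We have $\psi(\sigma)=\psi(0)+\psi'(0)\sigma+\int_0^\infty\psi''(c)(\sigma-c)_+\,dc$, so it suffices to treat $(\sigma-c)_+$ for $c\ge0$. If no $\sigma_j$ exceeds $c$, there is nothing to prove. Otherwise let $j$ be the last index with $\sigma_j>c$. For $0\le\varphi\le1$ we have $(\sigma-c)_+\ge\varphi\,(\sigma-c)$. Taking the supremum in Eq.~\eqref{eq:Y} at $\epsilon=q_1+\dots+q_j$ and using Eq.~\eqref{eq:meet} gives
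\[
\int(\sigma-c)_+\,dQ\ge\sum_{i=1}^j\Big(\frac{y_i}N-cq_i\Big)=\sum_{i=0}^mq_i(\sigma_i-c)_+ .\qedhere
\]
\end{proof}

By Eq.~\eqref{eq:ell}, $\ell$ is the logarithm of a sum of exponentials in $n$ with nonnegative slopes. It is therefore nondecreasing and convex, with bounded increments. Writing $c_j=\ln(1+\theta_j)$, we also have
\begin{equation}\label{eq:term}
\ell(n)\ge\ln q_j-\sigma_j+nc_j\qquad\text{for every }j .
\end{equation}
For real $t$, put $G_t(\sigma)=\sum_nP_{\beta+\sigma}(n)e^{t\ell(n)}$. Apply Lemma~\ref{lem:overlap} to $g_z(n)=t\sum_iP_{\beta-\beta(z)}(i)\,\ell(n+i)$. Jensen's inequality gives $\E e^{g_z(n_z)}\le G_t(\sigma(z))$, and so
\begin{equation}\label{eq:mgf}
\ln\E\,e^{tT}\le N\int\ln G_t(\sigma(z))\,dQ .
\end{equation}

\emph{Part (a).} Take $s=0$ and $t=1$. Since $G_1(0)=\sum_nf(n)=1$, we get $\E e^T\le1$. The sum in Eq.~\eqref{eq:scan} then also has mean at most one. Validity follows from Markov's inequality.

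\emph{Part (b).} We have $\E T=N\int\psi(\sigma(z))\,dQ$ with $\psi(\sigma)=\sum_nP_{\beta+\sigma}(n)\ell(n)$. The first two derivatives of $\psi$ are Poisson averages of the first two differences of $\ell$, so they are nonnegative. Lemma~\ref{lem:order} gives $\E T\ge N\sum_jq_j\psi(\sigma_j)=\cE$. Using Eq.~\eqref{eq:term} in the $j$th term gives
\[
\cE\ge N\sum_jq_j\big[\ln q_j-\sigma_j+(\beta+\sigma_j)c_j\big]=\tfrac12Z_A^2-NH .
\]

\emph{Part (c).} Fix $t>0$ and put $a_n=e^{-t\ell(n)}$. The ratios $r_n=a_{n+1}/a_n$ are at most one and nonincreasing. Let $\lambda=\beta+\sigma$, and let $\E_\lambda$ denote the average over $n$ with weights proportional to $a_n\lambda^n/n!$. Differentiation gives
\[
\frac{d}{d\sigma}\big[-\ln G_{-t}\big]=1-\E_\lambda r_n\ge0,\qquad
\frac{d^2}{d\sigma^2}\big[-\ln G_{-t}\big]=-\frac{\mathrm{Cov}_\lambda(r_n,n)}\lambda\ge0 .
\]
So Lemma~\ref{lem:order} applies to $-\ln G_{-t}$. Combining it with Eqs.~\eqref{eq:mgf} and~\eqref{eq:term},
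\begin{align*}
\ln\E\,e^{-tT}&\le N\sum_jq_j\ln G_{-t}(\sigma_j)\\
&\le N\sum_jq_j\big[-t\ln q_j+t\sigma_j+(\beta+\sigma_j)(e^{-tc_j}-1)\big]\\
&\le-t\big(\tfrac12Z_A^2-NH\big)+\tfrac12t^2V .
\end{align*}
The last step uses $e^{-v}\le1-v+v^2/2$ for $v\ge0$. Markov's inequality with $t=u/V$ proves the claim.\qed

\subsection{Proof of Theorem~\ref{thm:opt}}\label{app:opt}

Partition event space into $N$ sets of background probability $1/N$. Let $K$ redraw an event from $B$ conditioned on the set that contains it. Then $Q=B$, and $k$ equals $N$ within a set and zero across sets. If $n_1,\dots,n_N$ are the counts in the sets, then $T=\sum_i\ell(n_i)$.

Label the sets so that exactly $w_j$ have label $j$, for $j=0,\dots,m$. In a set with label $j$, place a signal of mean $\sigma_j$ with the shape of the background there. These labellings define the family. Each member meets the target and has $\E T=\cE$. By symmetry, the average signal shape is $B$.

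Let $\bar\Prob$ be the law of the data averaged over the family, and $\Prob_0$ the background-only law. We compare $\bar\Prob$ with an independent mixture by the standard method of types; see Ref.~\cite{hnw} for a general study of such comparisons. If the labels were instead drawn independently with probabilities $q_j$, the data would have law $e^T\Prob_0$. Those labels have the required multiplicities with probability
\[
N!\prod_{j=0}^m\frac{q_j^{w_j}}{w_j!}=\frac{\prod_{j=0}^mP_{w_j}(w_j)}{P_N(N)}\ge\prod_{j=1}^m\frac1{e\sqrt{w_j}}=e^{-\Delta}.
\]
We used that $P_w(w)$ decreases with $w$, and that $w!\le e\sqrt w\,(w/e)^w$ for $w\ge1$. Given these multiplicities the labelling is uniform, so
\begin{equation}\label{eq:dom}
\bar\Prob\le e^{T+\Delta}\,\Prob_0 .
\end{equation}
It follows that $\bar\Prob\big(p'\le\alpha,\ T\le\ln(1/\alpha)-\Delta-u\big)\le e^{-u}$, which proves Eq.~\eqref{eq:conv2}.

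For $0<a<1$, validity implies $\E_0[(p')^{-a}]\le1/(1-a)$. By Eq.~\eqref{eq:dom}, the mean of $(p')^{-a}e^{-T-\Delta}$ under $\bar\Prob$ obeys the same bound. Let $\mu$ be the mean of $-\ln p'$ under $\bar\Prob$. Jensen's inequality gives
\[
a\mu\le\cE+\Delta-\ln(1-a).
\]
The choice $a=1/2$ shows that $\mu\le2L$. If $\mu>1$, the choice $a=1-1/\mu$ gives $\mu\le L+\ln\mu\le L+\ln(2L)$. If $\mu\le1$, Eq.~\eqref{eq:conv1} is immediate.\qed

\section{Finite simulation samples}

\subsection{Finitely many anchors}\label{app:anchors}

\begin{proposition}
Given a cell system, draw $R$ independent anchors $z_i\sim Q$. Replace $Q$ by their empirical distribution, and divide $h(z,x)$ by $\max(1,c(x))$, where $c(x)=\frac NR\sum_ih(z_i,x)$. The result is a cell system, and its yield curve satisfies
\[
\E\,Y_R(\epsilon)\ge Y(\epsilon)-\frac s2\big(1+\sqrt{N\epsilon}\big)\sqrt{N/R}.
\]
\end{proposition}

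\begin{proof}
The division enforces Eq.~\eqref{eq:row} and preserves Eq.~\eqref{eq:col}. Fix $\varphi$ as in Eq.~\eqref{eq:Y}. Before the division, its empirical yield is unbiased. Its empirical efficiency $\hat\epsilon$ has mean at most $\epsilon$ and variance at most $\epsilon/R$. Since $\sigma\le s$, scaling $\varphi$ down to make it admissible loses at most $Ns(\hat\epsilon-\epsilon)_+$.

The division loses at most a further $s\int(c-1)_+\,dS$, where $c(x)$ has mean at most one and variance at most $N/R$. Apply $\E(X-\E X)_+\le\frac12\sqrt{\mathrm{Var}X}$ to both losses, and take the supremum over $\varphi$.
\end{proof}

\subsection{A finite and imperfect reference sample}\label{app:ref}

Suppose the background is available only through a Poisson reference sample of finite intensity, independent of the data, the training events and the anchors. Let $n_z'$ be the number of reference events accepted at $z$. For $\tau>0$, put $\rho_j=(1+\tau)/(1+\tau+\theta_j)$ and
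\[
\ell_\tau(n,n')=\ln\sum_{j=0}^mq_j(1+\theta_j)^n\rho_j^{\,n+n'},\qquad T_\tau=N\int\langle\ell_\tau(n_z,n_z')\rangle\,dQ .
\]

\begin{proposition}
Assume only Eq.~\eqref{eq:row}, and let the reference intensity be at least $\tau bB$ as a measure. Then $\min(1,e^{-T_\tau})$ is a valid $p$-value. If the reference intensity equals $\tau bB$ and the system is ideal, every signal that meets the target has
\[
\E\,T_\tau\ge\sum_{j=1}^m\Big[(bq_j+y_j)\ln(1+\theta_j)+\big((1+\tau)bq_j+y_j\big)\ln\rho_j\Big]-NH .
\]
\end{proposition}

The sum is half the squared supervised significance for on/off counting~\cite{lima}, evaluated at the expected counts. The look-elsewhere term is thus unchanged. If the true background may exceed the simulated one by up to a factor $1+\gamma$, with any shape, dividing $\tau$ by $1+\gamma$ preserves validity.

\begin{proof}
For $s=0$, the counts $n_z$ and $n_z'$ are independent Poisson variables with means $\lambda$ and $\lambda'\ge\tau\lambda$. Since $\rho_j\le1$,
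\[
\ln\E\big[(1+\theta_j)^{n_z}\rho_j^{\,n_z+n_z'}\big]=\lambda\big[(1+\theta_j)\rho_j-1\big]+\lambda'(\rho_j-1)\le\lambda\big[(1+\tau+\theta_j)\rho_j-1-\tau\big]=0 .
\]
Lemma~\ref{lem:overlap}, with data and reference events as the two types, gives $\E e^{T_\tau}\le1$.

For the second claim, $(1+\theta_j)\rho_j\ge1$, so $\ell_\tau$ is nondecreasing and convex in $n$. Its mean for $n\sim P_{\beta+\sigma}$ and $n'\sim P_{\tau\beta}$ is then nondecreasing and convex in $\sigma$. Apply Lemma~\ref{lem:order}, and at $\sigma=\sigma_j$ keep only the $j$th term inside the logarithm.
\end{proof}

\end{document}
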